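\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\bm}{\boldsymbol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gam}{\bm{\Gamma}}
\newcommand{\Del}{\bm{\Delta}}
\newcommand{\dG}{\bm{\delta}_{\Gam}}
\newcommand{\WO}{\mathrm{WO}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Unreachability of Inductive-Like Pointclasses without Mice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{LNS}, Levinson, Neeman and Sargsyan used directed systems of mice to show, from $ZF+AD+DC+V=L(\R)$, that an inductive-like pointclass $\Gam$ contains no sequence of $\dG^+$ distinct sets. We give a short proof from the Coding Lemma, the Kunen--Martin Theorem and Martin's cone theorem. It uses no inner model theory and does not need the hypothesis $V=L(\R)$.
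\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $\Gam$ be a boldface pointclass. An ordinal $\lambda$ is \emph{$\Gam$-reachable} if it injects into $\Gam$, and \emph{$\Gam$-unreachable} otherwise.
\end{definition}

Under $AD$ a pointclass need not be wellorderable, and one can ask how large its wellorderable subfamilies are. Harrington \cite{Har} showed that $\omega_1$ is unreachable for each fixed level of the Borel hierarchy. In the projective hierarchy, Kechris \cite{KecSeq} showed that $\bm{\delta}^1_{2n+2}$ is $\Del^1_{2n+1}$-unreachable, and Jackson \cite{JacPart} improved $\Del^1_{2n+1}$ to $\Del^1_{2n+2}$. The sharp result, conjectured by Kechris, is due to Hjorth \cite{Hjo} for $n=0$ and to Sargsyan \cite{Sar} in general.

\begin{theorem}[Hjorth, Sargsyan]
\label{projective}
Under $ZF+AD+DC$, the cardinal $\bm{\delta}^1_{2n+2}$ is $\bm{\Sigma}^1_{2n+2}$-unreachable for every $n$.
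\end{theorem}

Write $S(\lambda)$ for the class of $\lambda$-Suslin sets. The following generalization was proposed in \cite{Sar}.

\begin{conjecture}[Sargsyan]
\label{conjecture}
Under $AD^+$, $\lambda^+$ is $S(\lambda)$-unreachable for every regular Suslin cardinal $\lambda$.
\end{conjecture}

The main theorem of \cite{LNS} settles the inductive-like case in $L(\R)$.

\begin{theorem}[Levinson, Neeman, Sargsyan]
\label{lns}
Under $ZF+AD+DC+V=L(\R)$, $\dG^+$ is $\Gam$-unreachable for every inductive-like $\Gam$. Equivalently, Conjecture \ref{conjecture} holds in $L(\R)$ whenever $S(\lambda)$ is inductive-like.
\end{theorem}

The proofs of Theorems \ref{projective} and \ref{lns} go through inner model theory, as does Levinson's later work \cite{Lev} on intermediate pointclasses. The proof of Theorem \ref{lns} draws on the analysis of scales in $L(\R)$, suitable mice from the core model induction, their direct limits, backgrounded constructions and the extender algebra. We show that classical descriptive set theory is enough, and that it gives a more general statement.

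\begin{theorem}
\label{main}
Under $ZF+AD+DC$, $\dG^+$ is $\Gam$-unreachable for every inductive-like $\Gam$.
\end{theorem}

\begin{corollary}
\label{suslin form}
Under $ZF+AD+DC$, if $\lambda$ is a Suslin cardinal and $S(\lambda)$ is inductive-like, then $\lambda^+$ is $S(\lambda)$-unreachable.
\end{corollary}

We keep the overall plan of \cite{LNS}: attach to each set in a given sequence a subset of $\dG$ which determines it, and then show that there cannot be $\dG^+$ such subsets. The difference is in how these steps are carried out. In place of conditions in an extender algebra we use limits along the cone filter. Forming such limits from countable approximations, and wellordering them by the cone measure, is an idea from Martin's work on the envelope of a pointclass (see \cite{MarLargest}, \cite{JacHandbook} and \cite{Wil}); it is related to Kunen's wellordering of the measures on an ordinal. The two games we use are of the kind introduced by Solovay. The second is adapted from Kunen's proof that the projective ordinals are measurable (see \cite{KecAD}). No result of \cite{LNS}, and none of the theory of envelopes, is assumed.

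\section{Background}

We work in $ZF+AD+DC$ throughout. Section \ref{pointclass section} states the classical theorems we quote and derives some standard closure properties. Section \ref{coding section} sets up codes for ordinals below $\dG^+$.

As usual $\R=\omega^\omega$, and finite and countable powers of $\R$ are identified with $\R$. For $V\subseteq\R\times\R$ we write $V_w=\{x:(w,x)\in V\}$.

\subsection{Inductive-Like Pointclasses}
\label{pointclass section}

A boldface pointclass $\Gam$ is \emph{inductive-like} if it contains the Borel sets, has a universal set, has the scale property, and is closed under continuous preimages, countable unions and intersections, $\exists^\R$ and $\forall^\R$. Fix such a $\Gam$. Let $\Del$ be the class of sets in $\Gam$ whose complements are in $\Gam$. Note that $\Del$ is closed under both real quantifiers. Let $\kappa=\dG$ be the supremum of the lengths of the prewellorderings in $\Del$.

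Fix a universal set $U\subseteq\R\times\R$ for $\Gam$ and a regular $\Gam$-norm $\varphi$ on $U$. Then $U\notin\Del$, and $\varphi$ maps $U$ onto $\kappa$ \cite[4C.14]{Mos}. For $\xi<\kappa$ put
\[
U^\xi=\{u\in U:\varphi(u)<\xi\},\qquad N_\xi=\{u\in U:\varphi(u)=\xi\}.
\]
These sets are in $\Del$. Taking continuous preimages of the $U^\xi$, we can write any $V\in\Gam$ as an increasing union $\bigcup_{\xi<\kappa}V^\xi$ of sets in $\Del$. By the scale property, every set in $\Gam$ is $\kappa$-Suslin.

We quote three theorems. The first is the Coding Lemma \cite[7D.5]{Mos}, applied to the $\Gam$ relation ``$u,v\in U$ and $\varphi(u)<\varphi(v)$'' and followed by a projection.

\begin{fact}[Moschovakis]
\label{coding}
If $\langle B_\eta:\eta<\kappa\rangle$ is a sequence of nonempty sets of reals, then some $D\in\Gam$ is contained in $\bigcup_\eta B_\eta$ and meets every $B_\eta$.
\end{fact}

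\begin{fact}[Kunen, Martin; {\cite[2G.2]{Mos}}]
\label{km}
A $\lambda$-Suslin wellfounded relation on $\R$ has rank less than $\lambda^+$. In particular, a wellfounded relation in $\Gam$ has rank less than $\kappa^+$.
\end{fact}

A \emph{cone} is a set of the form $\{t\in\R:s\leq_T t\}$. Any countable intersection of cones contains a cone.

\begin{fact}[Martin \cite{MarCone}]
\label{cone}
A Turing invariant set of reals either contains a cone or is disjoint from a cone.
\end{fact}

All of our complexity calculations rest on the following well-known lemma.

\begin{lemma}
\label{closure}
$\Gam$ is closed under unions of length $\kappa$, and $\Del$ is closed under unions and intersections of length less than $\kappa$. Moreover, $\kappa$ is an uncountable regular cardinal.
\end{lemma}

\begin{proof}
Let $X_\eta\in\Gam$ for $\eta<\kappa$. Apply Fact \ref{coding} to the sets $\{y:U_y=X_\eta\}$ to get $D$. Then $\bigcup_\eta X_\eta=\{x:\exists y\in D\ (y,x)\in U\}$ is in $\Gam$. For $\lambda<\kappa$,
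\[
x\in\bigcap_{\eta<\lambda}X_\eta\iff\forall u\,\Big[u\notin U^\lambda\ \text{ or }\ (u,x)\in\bigcup_{\eta<\lambda}(N_\eta\times X_\eta)\Big],
\]
so this intersection is in $\Gam$ too. The claim about $\Del$ follows. Clearly $\kappa\geq\omega_1$. If $\kappa$ had cofinality less than $\kappa$, then $U$ would be a union of fewer than $\kappa$ sets $U^\xi$, and so would be in $\Del$.
\end{proof}

\subsection{Coding Ordinals below $\kappa^+$}
\label{coding section}

Viewing $U_w$ as a set of pairs, associate to each real $w$ a relation $<_w$ on $\kappa$:
\[
\eta<_w\zeta\iff U_w\cap(N_\eta\times N_\zeta)\neq\emptyset.
\]
Every relation $r$ on $\kappa$ arises in this way, since $\bigcup_{(\eta,\zeta)\in r}N_\eta\times N_\zeta$ is in $\Gam$ by Lemma \ref{closure}. Let $\WO$ be the set of $w$ such that $<_w$ is a strict wellordering of $\kappa$, and for $w\in\WO$ let $|w|$ be its order type. Thus $w\mapsto|w|$ maps $\WO$ onto the interval $[\kappa,\kappa^+)$.

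\begin{lemma}[Boundedness]
\label{bounded}
If $P\subseteq\WO$ is in $\Gam$, then $\sup_{w\in P}|w|<\kappa^+$. Consequently $\kappa^+$ is regular.
\end{lemma}

\begin{proof}
Put $(w,u)$ below $(w',v)$ if $w=w'\in P$, $u,v\in U$ and $\varphi(u)<_w\varphi(v)$. This relation is a union of $\kappa$ sets in $\Gam$, one for each value of $(\varphi(u),\varphi(v))$, so it is in $\Gam$. It is wellfounded, with rank at least $|w|$ for every $w\in P$. Now apply Fact \ref{km}.

Given at most $\kappa$ ordinals in $[\kappa,\kappa^+)$, Fact \ref{coding} provides a $\Gam$ subset of $\WO$ containing a code for each. So these ordinals are bounded below $\kappa^+$.
\end{proof}

\section{The Inductive-Like Case}

This section contains the proof of Theorem \ref{main}. Section \ref{separation section} shows that $\kappa$ many sets in $\Del$ are enough to tell apart the ordinals coded by any countably many reals. Section \ref{limit section} is the heart of the argument. It shows that when the sections of a $\Gam$ set can be told apart in this countable sense, they are all unions of sets from one family of size at most $\kappa$. Section \ref{gch section} bounds the length of a sequence of distinct subsets of $\kappa$, and Section \ref{main section} puts the pieces together.

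\subsection{Separating Countably Many Codes}
\label{separation section}

\begin{lemma}
\label{separation}
There is a sequence $\langle Z_i:i<\kappa\rangle$ of sets in $\Del$ with the following property. For every $w\in\WO$ and every countable $\sigma\subseteq\R$, there is $i<\kappa$ such that $w\in Z_i$ and
\[
Z_i\cap\sigma\subseteq\{v\in\WO:|v|=|w|\}.
\]
\end{lemma}

\begin{proof}
For $\xi<\kappa$ and $v\in\R$, define a relation $<^\xi_v$ on $\xi$ by
\[
\eta<^\xi_v\zeta\iff (U^\xi)_v\cap(N_\eta\times N_\zeta)\neq\emptyset.
\]
For $\xi,\rho<\kappa$, let $Z_{\xi,\rho}$ be the set of $v$ such that $<^\xi_v$ is a wellordering of $\xi$ of type $\rho$. We show that these sets, enumerated in type $\kappa$, are as required.

First fix $\xi$. Each set $\{v:\eta<^\xi_v\zeta\}$ is in $\Del$. Hence, by Lemma \ref{closure}, so is the set of $v$ for which $<^\xi_v$ is a linear order. Let $H_{\eta,\rho}$ be the set of $v$ such that $\eta$ is in the wellfounded part of $<^\xi_v$ with rank at most $\rho$. Then
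\[
H_{\eta,\rho}=\bigcap_{\zeta<\xi}\Big(\{v:\neg\,\zeta<^\xi_v\eta\}\cup\bigcup_{\rho'<\rho}H_{\zeta,\rho'}\Big),
\]
so $H_{\eta,\rho}\in\Del$ by induction on $\rho<\kappa$. Finally, $v\in Z_{\xi,\rho}$ just in case $<^\xi_v$ is linear and $\rho$ is least such that $v\in\bigcap_{\eta<\xi}\bigcup_{\rho'<\rho}H_{\eta,\rho'}$. So $Z_{\xi,\rho}\in\Del$.

Now fix $w$ and $\sigma$, and assume without loss of generality that $w\in\sigma$. For each $v\in\sigma$, each of the following holds for a club of $\xi<\kappa$.
\begin{enumerate}[(a)]
\item $<^\xi_v$ is the restriction of $<_v$ to $\xi$.
\item If $v\notin\WO$, then $<_v$ does not wellorder $\xi$.
\item If $v\in\WO$ and $|v|\neq|w|$, then $(\xi,<_v)$ and $(\xi,<_w)$ have different order types.
\end{enumerate}
For (a), take $\xi$ closed under the function which sends a pair $\eta<_v\zeta$ to the least $\theta$ such that $(U^\theta)_v$ meets $N_\eta\times N_\zeta$. For (b), the failure of $<_v$ to be a wellordering is witnessed by countably many ordinals, and we take $\xi$ above them. For (c), let $h$ be the isomorphism from the shorter of $<_v$ and $<_w$ onto the predecessors of some $c$ in the longer, and take $\xi>c$ closed under $h$. Then $h$ embeds one of the two restrictions into a proper initial segment of the other.

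Since $\kappa$ is regular and uncountable, a single $\xi$ satisfies (a)--(c) for all $v\in\sigma$. Let $\rho<\kappa$ be the order type of $(\xi,<_w)$. Then $w\in Z_{\xi,\rho}$, and every $v\in Z_{\xi,\rho}\cap\sigma$ is in $\WO$ and has $|v|=|w|$.
\end{proof}

\subsection{Limits on a Cone}
\label{limit section}

\begin{definition}
Let $V\subseteq\R\times\R$ and let $\vec Y=\langle Y_i:i<\kappa\rangle$ be a sequence of sets of reals. A real $w$ is \emph{isolated} (for $V$ and $\vec Y$) if for every countable $\sigma\subseteq\R$ there is $i<\kappa$ such that $w\in Y_i$ and $V_v=V_w$ for all $v\in Y_i\cap\sigma$.
\end{definition}

\begin{lemma}
\label{base}
Suppose $V\in\Gam$ and each $Y_i$ is in $\Del$. Then there is a sequence $\langle X_\nu:\nu<\kappa\rangle$ of sets of reals such that for every isolated $w$,
\[
V_w=\bigcup\{X_\nu:X_\nu\subseteq V_w\}.
\]
\end{lemma}

\begin{proof}
Write $V$ as an increasing union $\bigcup_{\xi<\kappa}V^\xi$ of sets in $\Del$, and enumerate $\kappa\times\kappa$ as $\langle(i_k,\xi_k):k<\kappa\rangle$. For $k<\kappa$ and $t\in\R$ let
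\[
B_k(t)=\{x:(v,x)\in V^{\xi_k}\text{ for all }v\in Y_{i_k}\text{ with }v\leq_T t\}.
\]
For a pair of reals $p=(w,x)$, let
\[
f_p(t)=\text{the least }k\text{ such that }w\in Y_{i_k}\text{ and }x\in B_k(t),
\]
if there is one. Both $B_k(t)$ and $f_p(t)$ depend only on the Turing degree of $t$. Let $P$ be the set of $p$ such that $f_p(t)$ is defined for every $t$. For $p\in P$ put
\[
E_p=\{x':x'\in B_{f_p(t)}(t)\text{ for all }t\text{ in some cone}\}.
\]

\begin{claim}
\label{cover}
If $w$ is isolated and $x\in V_w$, then $p=(w,x)$ is in $P$ and $x\in E_p\subseteq V_w$.
\end{claim}

\begin{proof}
Fix $t$ and let $\sigma=\{v:v\leq_T t\}$. Choose $i$ such that $w\in Y_i$ and $V_v=V_w$ for all $v\in Y_i\cap\sigma$. The countably many pairs $(v,x)$ with $v\in Y_i\cap\sigma$ all lie in $V$, so they all lie in one $V^\xi$. The index $k$ of $(i,\xi)$ shows that $f_p(t)$ is defined. Thus $p\in P$.

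By definition $x\in B_{f_p(t)}(t)$ for every $t$, so $x\in E_p$. Now suppose $t\geq_T w$ and $k=f_p(t)$. Then $w$ is one of the reals $v$ in the definition of $B_k(t)$, so $B_k(t)\subseteq V_w$. Hence $E_p\subseteq V_w$.
\end{proof}

\begin{claim}
\label{count}
The family $\{E_p:p\in P\}$ is the image of an ordinal less than $\kappa^+$.
\end{claim}

\begin{proof}
For $p,q\in P$, let $p\prec q$ if $f_p(t)<f_q(t)$ on a cone. Since countably many cones have a common point, $\prec$ is wellfounded.

For each $k<\kappa$ the relation ``$x\in B_k(t)$'' is in $\Del$. By Lemma \ref{closure}, so is the relation ``$f_p(t)=k$'' in $p$ and $t$. Therefore ``$f_p(t)$ is defined'' and ``$f_p(t)$ and $f_q(t)$ are defined and $f_p(t)<f_q(t)$'' are unions of $\kappa$ sets in $\Del$, and so are in $\Gam$. As $\Gam$ is closed under both real quantifiers, $P$ and $\prec$ are in $\Gam$. By Fact \ref{km}, the rank function of $\prec$ maps $P$ onto some ordinal less than $\kappa^+$.

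If $p$ and $q$ have the same rank, then neither $p\prec q$ nor $q\prec p$. By Fact \ref{cone}, $f_p$ and $f_q$ agree on a cone, and so $E_p=E_q$. Thus $E_p$ depends only on the rank of $p$.
\end{proof}

By Claim \ref{count} we can list $\{E_p:p\in P\}\cup\{\emptyset\}$, possibly with repetitions, as $\langle X_\nu:\nu<\kappa\rangle$. By Claim \ref{cover}, this sequence is as required.
\end{proof}

\subsection{Subsets of $\kappa$}
\label{gch section}

The next lemma is not new. It follows from the measurability of $\kappa^+$, and the proof is the relevant part of Kunen's argument for measurability.

\begin{lemma}
\label{gch}
There is no sequence of $\kappa^+$ distinct subsets of $\kappa$.
\end{lemma}

\begin{proof}
Let $\langle S_\alpha:\alpha<\kappa^+\rangle$ be a sequence of subsets of $\kappa$. For $\nu<\kappa$ consider the following game $G_\nu$ on $\omega$. Player I plays a real coding a sequence of reals $\langle a_n:n<\omega\rangle$, and Player II plays a real coding $\langle b_n:n<\omega\rangle$. If some term of $a_0,b_0,a_1,b_1,\dots$ is not in $\WO$, then the player responsible for the first such term loses. Otherwise the \emph{value} of the run is $\gamma=\sup_n\max(|a_n|,|b_n|)<\kappa^+$, and I wins if and only if $\nu\in S_\gamma$. Let
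\[
S=\{\nu<\kappa:\text{I has a winning strategy in }G_\nu\}.
\]
We show that $S_\gamma=S$ for unboundedly many $\gamma<\kappa^+$, which proves the lemma.

Code strategies by reals, recording which player the strategy is for. By $AD$ and Fact \ref{coding}, there is a set $D\in\Gam$ of strategies such that each member of $D$ is winning in some $G_\nu$, and each $G_\nu$ has a winning strategy in $D$. For $\tau\in D$ and $z\in\R^\omega$, let $\tau[z]\in\R^\omega$ be the sequence which $\tau$ produces when the opponent plays $z$. The map $(\tau,z)\mapsto\tau[z]$ is Borel. If $z_0,\dots,z_n\in\WO$, then $\tau[z]_n\in\WO$, since otherwise the first term outside $\WO$ would be due to $\tau$.

Given $\beta<\kappa^+$, choose $z_0\in\WO$ with $|z_0|>\beta$. Once $z_0,\dots,z_n\in\WO$ have been chosen, the set
\[
\{\tau[z']_n:\tau\in D,\ z'\in\R^\omega,\text{ and }z'_m=z_m\text{ for all }m\leq n\}
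\]
is a $\Gam$ subset of $\WO$. By Lemma \ref{bounded} we may choose $z_{n+1}\in\WO$ with $|z_{n+1}|$ above every ordinal coded in this set. Using $DC$, we obtain $z=\langle z_n:n<\omega\rangle$. Let $\gamma=\sup_n|z_n|$, so that $\beta<\gamma<\kappa^+$.

For every $\tau\in D$, the run of $\tau$ against $z$ has all its terms in $\WO$ and has value $\gamma$. Given $\nu$, take $\tau\in D$ which is winning in $G_\nu$. If $\tau$ is a strategy for I, then $\nu\in S_\gamma$, and if it is a strategy for II, then $\nu\notin S_\gamma$. So $S_\gamma=S$.
\end{proof}

\subsection{Main Theorem}
\label{main section}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $\langle A_\alpha:\alpha<\kappa^+\rangle$ is an injective sequence of sets in $\Gam$. We first parametrize cofinally many of its terms. Consider the game on $\omega$ in which I plays a real $w$, II plays a real coding a pair $(w',y)$, and II wins if either $w\notin\WO$, or else
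\[
w'\in\WO,\qquad |w'|\geq|w|,\qquad\text{and}\qquad U_y=A_{|w'|}.
\]
Suppose I had a winning strategy. The reals it produces would form a $\bm{\Sigma}^1_1$ subset of $\WO$. By Lemma \ref{bounded}, the ordinals they code would have a bound $\beta\in[\kappa,\kappa^+)$. Then II would defeat the strategy by playing any $(w',y)$ with $w'\in\WO$, $|w'|=\beta$ and $U_y=A_\beta$.

So II has a winning strategy. Let $w\mapsto(w^*,y(w))$ be the continuous map it induces, and put
\[
V=\{(w,x):(y(w),x)\in U\}.
\]
Then $V\in\Gam$, and for every $w\in\WO$ we have $w^*\in\WO$ and $V_w=A_{|w^*|}$. The set $C=\{|w^*|:w\in\WO\}$ is unbounded in $\kappa^+$. Since $\kappa^+$ is regular, $C$ has order type $\kappa^+$.

Take $\langle Z_i:i<\kappa\rangle$ from Lemma \ref{separation}, and let $\vec Y$ enumerate in type $\kappa$ the $\Del$ sets
\[
Y_{i,j}=\{v:v\in Z_i\text{ and }v^*\in Z_j\}\qquad(i,j<\kappa).
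\]

\begin{claim}
Every $w\in\WO$ is isolated for $V$ and $\vec Y$.
\end{claim}

\begin{proof}
Let $\sigma\subseteq\R$ be countable. Apply Lemma \ref{separation} to $w$ and $\sigma$ to get $i$, and to $w^*$ and $\{v^*:v\in\sigma\}$ to get $j$. Then $w\in Y_{i,j}$. If $v\in Y_{i,j}\cap\sigma$, then $v\in\WO$ by the choice of $i$, and $|v^*|=|w^*|$ by the choice of $j$. So $V_v=A_{|v^*|}=A_{|w^*|}=V_w$.
\end{proof}

Let $\langle X_\nu:\nu<\kappa\rangle$ be given by Lemma \ref{base}. For $\alpha\in C$ put
\[
S_\alpha=\{\nu<\kappa:X_\nu\subseteq A_\alpha\}.
\]
Each such $A_\alpha$ is $V_w$ for some isolated $w$, so $A_\alpha=\bigcup_{\nu\in S_\alpha}X_\nu$. Hence the sets $S_\alpha$ for $\alpha\in C$ are distinct. This contradicts Lemma \ref{gch}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{suslin form}]
Let $\Gam=S(\lambda)$ and $\kappa=\dG$. It suffices to show that $\lambda=\kappa$. Every set in $\Gam$ is $\kappa$-Suslin and $\lambda$ is a Suslin cardinal, so $\lambda\leq\kappa$. The relation ``$u,v\in U$ and $\varphi(u)<\varphi(v)$'' is $\lambda$-Suslin and wellfounded of rank $\kappa$, so $\kappa<\lambda^+$ by Fact \ref{km}. Since $\kappa$ is a cardinal, $\kappa=\lambda$.
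\end{proof}

The bound is sharp, since the sets $U^\xi$ for $\xi<\kappa$ are distinct.

\section{Remarks on the Projective-Like Cases}

Closure of $\Gam$ under $\forall^\R$ is essential in Claim \ref{count}, where it lets us quantify over a cone without leaving $\Gam$. For $\Gam=\bm{\Sigma}^1_{2n+2}$ and $\kappa=\bm{\delta}^1_{2n+1}$, that calculation no longer shows that $\prec$ is $\kappa$-Suslin. So, unlike the method of \cite{LNS}, the argument above does not also reprove Theorem \ref{projective}, and we make no claim about the projective-like cases of Conjecture \ref{conjecture}. It would be interesting to know whether a smaller family of limits can be used in those cases.

\end{document}
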